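\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[subsubsection]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\h}{\mathcal{H}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\MHM}{MHM}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Functions of weight one and the Hilbert scheme]
{Functions of weight one and the Hilbert scheme of four points on~$\C^3$}
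\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 14C05, 14C30; Secondary 14N35, 32S60.}

\keywords{Hilbert scheme, vanishing cycles, mixed Hodge modules,
Bia{\l}ynicki-Birula decomposition.}

\begin{abstract}
We give a short proof of the formula of Dimca and Szendr\H oi for the
E-polynomial of the Donaldson--Thomas Hodge module on the Hilbert scheme of
four points on $\C^3$. Up to a monomial, this polynomial is the ordinary
E-polynomial of the locus fixed by rescaling one coordinate, and no
information about singularities is needed to compute it. We then deduce from
the formula their description of the weight filtration.
\end{abstract}

\maketitle

\section*{Introduction}

The Hilbert scheme $(\C^3)^{[m]}$ of $m$ points on $\C^3$ is the critical
locus of a regular function $f_m$ on a smooth variety $M_m$ of dimension
$2m^2+m$. Its Donaldson--Thomas invariant is the Euler characteristic of the
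mixed Hodge module
\[ \Phi_m=\varphi_{f_m}\!\left(\Q^H_{M_m}[2m^2+m]\right)(m^2-m). \]
Write $E_c^{[m]}(x,y)$ for the E-polynomial of
$\HH^*_c((\C^3)^{[m]},\Phi_m)$, and put $q=xy$. In the first singular case,
Dimca and Szendr\H oi \cite[Thm.~3.4.1]{DS} proved that
\[ E_c^{[4]}=q^6\left(q^6+q^5+3q^4+3q^3+3q^2+q+1\right). \]
Our aim is a simpler proof of this result, which is Theorem~\ref{thm_main}
below.

The original proof reduces $f_4$ near the singular locus to the Pfaffian of a
$6\times6$ matrix. It then determines the cohomology of the Milnor fibre and
the structure of the sheaf of vanishing cycles, and shows that $\Phi_4$ is
constant on the smooth locus. Behrend, Bryan and Szendr\H oi~\cite{BBS} later
found a motivic product formula for all~$m$. They show, using the
Denef--Loeser formula, that the motivic vanishing cycle is the difference of
two fibres of $f_m$; they evaluate this difference by a recursion in $m$ and
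the Feit--Fine series for commuting matrices. Cohomological refinements rest
on the integrality and wall-crossing theorems~\cite{Dav}. There is also a
localization theorem~\cite{Des} for actions preserving $f_m$, but it sees only
the attracting part of the Hilbert scheme.

We use instead the action rescaling one coordinate of $\C^3$, for which $f_m$
has weight one. Every point of $M_m$ flows to a fixed point, the points with a
given limit form an affine space of dimension exactly $m^2$, and $f_m$ is
linear on that space. This gives
\[ E_c^{[m]}=(-q)^m\,E_c\Big(\big((\C^3)^{[m]}\big)^{\C^*}\Big), \]
with \emph{constant} coefficients on the right. For $m=4$ the fixed locus has
five pieces, which are counted in a few lines. The argument needs no local
model, resolution of singularities, recursion or generating series. Beyond
formal properties of sheaves and Hodge modules, it uses the theorem of
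Bia{\l}ynicki-Birula and, as does~\cite{DS}, the Betti numbers of the Hilbert
scheme of the plane.

Two of the ideas come from~\cite{BBS}: comparing the fibres over $0$ and $1$,
and cancelling them along directions in which the function is linear.
Lemma~\ref{lem_nearby} is a Hodge-theoretic counterpart of
\cite[Thm.~B.1]{BBS}; we prove it directly, by a contraction argument of a
familiar kind (compare~\cite{DMSS}). The cancellation along the attracting
fibres of noncommutative Hilbert schemes also appears in the proof of
\cite[Thm.~2.11]{Tsys}, a statement about Euler characteristics, and we claim
no novelty for that step. Our contribution is to combine these ideas into a
direct computation of $E_c^{[4]}$, and to show that the result determines the
weight filtration.

Section~\ref{sec_one} treats functions of weight one in general, and
Section~\ref{sec_hilb} completes the proof of the formula.
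Section~\ref{sec_weight} is a supplement, in which we recover the weight
filtrations found in~\cite{DS}.

\section{E-polynomials and functions of weight one}
\label{sec_one}

\subsection{Mixed Hodge modules and nearby cycles}

Varieties are complex and reduced, but may be reducible, and functors on
sheaves are derived. For $K\in D^b\MHM(V)$, put
\[ E_c(V,K)=\sum_{k,a,b}(-1)^k\,h^{a,b}\big(\HH^k_c(V,K)\big)\,x^ay^b, \]
and define $E(V,K)$ likewise using $\HH^k(V,K)$. Both are additive in exact
triangles, and the Tate twist $(k)$ multiplies them by $q^{-k}$. We abbreviate
$E_c(V,\Q^H_V)$ to $[V]$. This is additive over partitions into locally closed
subsets and multiplicative in Zariski locally trivial fibrations, and
$[\C]=q$. By Verdier duality,
\begin{equation}\label{eq_dual}
DK\cong K(r)\quad\Longrightarrow\quad
E_c(V,K)(x,y)=q^r\,E(V,K)(x^{-1},y^{-1}).
\end{equation}

Let $f$ be a non-constant regular function on a smooth connected variety $M$.
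Write $F_c=f^{-1}(c)$, and let $i\colon F_0\to M$ and
$j\colon U=M\setminus F_0\to M$ be the inclusions. For $K\in\MHM(M)$, the
nearby cycles $\psi_fK\in\MHM(F_0)$ depend only on $j^*K$, and the topological
triangle
\begin{equation}\label{eq_tri}
i^*K[-1]\longrightarrow\psi_fK\longrightarrow\varphi_fK
\stackrel{[1]}\longrightarrow
\end{equation}
lifts to $D^b\MHM(F_0)$ by \cite[2.24]{MHM}. Writing $\varphi_{f,1}$ for the
summand of $\varphi_f$ with unipotent monodromy, we have by \cite[2.6]{MHM}
\begin{equation}\label{eq_psidual}
D\psi_fK\cong\psi_f(DK)(-1),\qquad D\varphi_{f,1}K\cong\varphi_{f,1}(DK).
\end{equation}

\subsection{Contracting actions}

Let $M$ be smooth, connected and quasi-projective, of dimension $n$. Call an
action of $\C^*$ on $M$ \emph{contracting} if there is a proper equivariant
morphism $\pi\colon M\to A$ to a finite-dimensional representation with
non-negative weights. Let $A_0\subset A$ be the subspace of weight zero. We
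need two standard facts about such actions.

First, $\lim_{t\to0}t\cdot p$ exists for every $p\in M$, since $\pi$ is
proper. So the theorem of Bia{\l}ynicki-Birula \cite[Thm.~4.1]{BB} partitions
$M$ into the locally closed sets
\[ B^+=\Big\{p\in M:\ \lim_{t\to0}t\cdot p\in B\Big\}, \]
where $B$ runs over the connected components of $M^{\C^*}$. Zariski locally on
$B$, the limit map $B^+\to B$ is equivariantly isomorphic to the projection
$B\times T_B^+\to B$. Here $T_B^+$ is the sum of the positive weight spaces of
$T_pM$ for $p\in B$; we write $d_B$ for its dimension.

Second, a bounded below complex of sheaves is \emph{conic} if its cohomology
sheaves are locally constant along the orbits of $\R_{>0}$. Direct and inverse
images under equivariant maps preserve this property. For a conic complex $L$
on $M$, restriction is an isomorphism
\begin{equation}\label{eq_conic}
\HH^*(M,L)\stackrel{\sim}\longrightarrow\HH^*(\pi^{-1}(A_0),L).
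\end{equation}
Indeed, proper base change reduces this to the case $M=A$. Replacing each
coordinate $a$ of weight $w>0$ by $a|a|^{1/w-1}$ turns the action of $\R_{>0}$
into scalar multiplication on the vector bundle $A\to A_0$, for which the
statement is \cite[Prop.~3.7.5]{KS}.

\subsection{A fixed point formula}

Fix a contracting action on $M$ and a non-zero regular function $f$ of weight
one, meaning that $f(t\cdot p)=tf(p)$. The action identifies $U$ with
$F_1\times\C^*$, so $F_1$ is smooth of dimension $n-1$. Let
$\Psi=\psi_f(\Q_M^H[n])[1-n]$.

\begin{lem}\label{lem_nearby}
There is an isomorphism of mixed Hodge structures
$H^*(F_1)\cong\HH^*(F_0,\Psi)$, and the monodromy acts trivially on
$\HH^*(F_0,\Psi)$.
\end{lem}

\begin{proof}
Consider the morphisms of mixed Hodge structures
\[ H^*(F_1)\to H^*(U)=\HH^*(M,j_*\Q_U^H)\to\HH^*(F_0,i^*j_*\Q_U^H)
\to\HH^*(F_0,\Psi), \]
given by the projection $U\to F_1$, by restriction, and by \eqref{eq_tri} for
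$K=j_*\Q^H_U[n]$. We check topologically that the composite is bijective.

The map $e\colon F_1\times\C\to M$, $e(p,s)=\exp(s)\cdot p$, is the infinite
cyclic cover of $U$ used to define nearby cycles. So the complex underlying
$\Psi$ is $i^*L$, where $L=e_*\Q$, and our composite is the restriction map
\[ H^*(F_1)=H^*(F_1\times\C)=\HH^*(M,L)\longrightarrow\HH^*(F_0,i^*L). \]
The action of $\R_{>0}$ lifts to $F_1\times\C$, so $L$ and $i_*i^*L$ are
conic. The fibres of $\pi$ over $A_0$ are compact and invariant, so $f$ is
bounded on each orbit in $\pi^{-1}(A_0)$; this forces
$\pi^{-1}(A_0)\subset F_0$. By \eqref{eq_conic}, both $\HH^*(M,L)$ and
$\HH^*(F_0,i^*L)$ restrict isomorphically to $\HH^*(\pi^{-1}(A_0),L)$, which
proves bijectivity. The monodromy is induced by the translation of $s$ by
$2\pi\sqrt{-1}$, which is homotopic to the identity of $F_1\times\C$.
\end{proof}

\begin{prop}\label{prop_fixed}
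With the sum taken over the components of $M^{\C^*}$, we have
\[ E_c\big(F_0,\varphi_f(\Q^H_M[n])\big)
=(-1)^n\sum_B q^{d_B}\,\big[B\cap\{df=0\}\big]. \]
\end{prop}

\begin{proof}
By \eqref{eq_psidual}, formula \eqref{eq_dual} applies with $r=n-1$ to
$\Psi[n-1]$, as it does to $\Q^H_{F_1}[n-1]$. Hence Lemma~\ref{lem_nearby}
gives $E_c(F_0,\Psi)=[F_1]$. By \eqref{eq_tri}, the left hand side of our
formula is therefore $(-1)^n([F_0]-[F_1])$.

We compute this difference on each $B^+$. All the coordinates on $T_B^+$ have
positive weight, so in a local trivialization $f$ is a linear form in the
coordinates of weight one, whose coefficients are functions on $B$. On the
fibre over $p\in B$, this form is the restriction of $df_p$. Since $df_p$
kills the weight spaces of $T_pM$ of weight other than one, the form is zero
exactly when $df_p=0$.

Over $B\cap\{df\neq0\}$, both $F_0\cap B^+$ and $F_1\cap B^+$ are thus Zariski
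locally trivial fibrations with fibre $\C^{d_B-1}$, and their contributions
cancel. Over $B\cap\{df=0\}$, the whole fibre $\C^{d_B}$ lies in $F_0$.
\end{proof}

\section{The E-polynomial of the Hilbert scheme}
\label{sec_hilb}

\subsection{Rescaling one coordinate}

We recall the definition of $M_m$ and $f_m$; see \cite{Sz,BBS}. Let $W=\C^m$,
with $m\geq2$. The group $\GL(W)$ acts freely on the set of
$(X,Y,Z,v)\in\End(W)^3\times W$ such that $v$ generates $W$ under $X,Y,Z$. The
quotient is $M_m$, and
\[ f_m(X,Y,Z,v)=\Tr\big([X,Y]Z\big). \]
The equations $df_m=0$ say that $X,Y,Z$ commute. Taking the annihilator of $v$
in $\C[z_1,z_2,z_3]$ identifies the critical locus with $(\C^3)^{[m]}$.

Let $\C^*$ act on $M_m$ by
\[ t\cdot(X,Y,Z,v)=(X,Y,tZ,v), \]
so that $f_m$ has weight one. The variety $M_m$ is the GIT quotient of
$\End(W)^3\times W$ with respect to a character of $\GL(W)$, so it is
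projective over the spectrum of the ring of invariants~\cite{King}. Choosing
generators of this ring which are homogeneous in $Z$, we see that the action
is contracting.

An ideal is fixed by $\C^*$ exactly when it has the form
$\bigoplus_{k\ge0}I_kz_3^k$, for ideals $I_0\subset I_1\subset\cdots$ of
$\C[z_1,z_2]$. The fixed locus in $(\C^3)^{[m]}$ is therefore the disjoint
union, over the partitions $\lambda=(\lambda_0\geq\lambda_1\geq\cdots)$ of
$m$, of the nested Hilbert schemes
\[ H_\lambda=\big\{\C^2\supset\xi_0\supset\xi_1\supset\cdots\ :\
\xi_k\text{ is a subscheme of length }\lambda_k\big\}. \]

\begin{prop}\label{prop_nested}
We have $E_c^{[m]}=(-q)^m\sum_{\lambda\vdash m}[H_\lambda]$.
\end{prop}

\begin{proof}
We claim that $d_B=m^2$ for every component $B$ of $M_m^{\C^*}$. Let
$u=(X,Y,Z,v)$ represent a point $p\in B$. As $\GL(W)$ acts freely, there is a
one-parameter subgroup $g$ of $\GL(W)$ with $t\cdot u=g(t)u$. In the grading
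of $W$ defined by $g$, the vector $v$ and the operators $X,Y$ have degree $0$,
while $Z$ has degree $1$. Since $v$ generates $W$, the weights
$w_1,\ldots,w_m$ of $g$ are non-negative.

The action $u'\mapsto g(t)^{-1}(t\cdot u')$ fixes $u$ and induces the given
action on $M_m$. Now $T_pM_m$ is the quotient of $\End(W)^3\oplus W$ by the
Lie algebra $\End(W)$, which cancels one of the two unscaled copies of
$\End(W)$. The weights of $T_pM_m$ are therefore
\[ w_a-w_b,\quad 1-(w_a-w_b)\quad(1\le a,b\le m),
\qquad\text{and}\qquad -w_a\quad(1\le a\le m). \]
For an integer $k$, exactly one of $k$ and $1-k$ is positive, and none of the
$-w_a$ is positive. This proves the claim.

Now apply Proposition~\ref{prop_fixed}. The sign is
$(-1)^{2m^2+m}=(-1)^m$, and the Tate twist in $\Phi_m$ changes $q^{m^2}$ into
$q^m$.
\end{proof}

\subsection{Four points}

\begin{thm}\label{thm_main}
{\rm (Dimca--Szendr\H oi)} With $q=xy$, we have
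\[ E_c^{[4]}(x,y)=q^6\left(q^6+q^5+3q^4+3q^3+3q^2+q+1\right). \]
\end{thm}

\begin{proof}
By Ellingsrud and Str\o mme~\cite{ES}, $H_k=(\C^2)^{[k]}$ has a cell
decomposition with one cell of dimension $k+l$ for each partition of $k$ into
$l$ parts. This gives $[H_4]$, listed below, and $[H_2]=q^4+q^3$.

Let $O_k\subset H_k$ consist of the subschemes containing the origin. The
subschemes of length two supported at the origin form a $\PP^1$. Those of
length three have the ideals
\[ (z_2-az_1-bz_1^2,\,z_1^3),\qquad(z_1-bz_2^2,\,z_2^3),\qquad(z_1,z_2)^2
\qquad(a,b\in\C), \]
and contribute $q^2+q+1$. Sorting by the length at the origin, we get
\begin{align*}
[O_2]&=(q^2-1)+(q+1)=q^2+q,\\
[O_3]&=\big([H_2]-[O_2]\big)+(q+1)(q^2-1)+(q^2+q+1)=q^4+2q^3+q^2-q.
\end{align*}
Translations give $H_{k,1}\cong\C^2\times O_k$, and repeating a part of
$\lambda$ does not change $H_\lambda$. The five terms in
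Proposition~\ref{prop_nested} are thus
\begin{align*}
[H_4]&=q^8+q^7+2q^6+q^5,\\
[H_{3,1}]=q^2[O_3]&=q^6+2q^5+q^4-q^3,\\
[H_{2,2}]=[H_2]&=q^4+q^3,\\
[H_{2,1,1}]=q^2[O_2]&=q^4+q^3,\\
[H_{1,1,1,1}]=[\C^2]&=q^2.
\end{align*}
Their sum is $q^8+q^7+3q^6+3q^5+3q^4+q^3+q^2$, and it remains to multiply
by~$q^4$.
\end{proof}

\section{The weight filtration}
\label{sec_weight}

\subsection{Reading off the weights from a stalk}

The following lemma combines a degree bound with duality, in the manner of
Kazhdan and Lusztig~\cite{KL}. We write $E(K_s)$ for the E-polynomial of the
stalk of $K$ at $s$; degrees are total degrees in $x$ and $y$.

\begin{lem}\label{lem_weight}
Let $V$ be irreducible of dimension $r=d+2a-1$, where $a\geq1$. Suppose that
the group $\C^d$ acts on $V$ with a closed free orbit $S$, and that
$V\setminus S$ is smooth. Let $K\in\MHM(V)$ be invariant under each element of
$\C^d$, with $K|_{V\setminus S}\cong\Q^H[r]$ and $DK\cong K(r)$. Suppose that
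for some $s\in S$,
\[ E(K_s)=(-1)^dq^a+(\text{terms of degree less than }2a-1). \]
Then the non-zero quotients of the weight filtration on $K$ are
$\Q_S^H[d](1-a)$, $IC_V^H$ and $\Q^H_S[d](-a)$, in weights $r-1$, $r$ and
$r+1$.
\end{lem}

\begin{proof}
By the decomposition of pure Hodge modules by strict support, $\gr^WK$ is the
direct sum of $IC^H_V$ and of pure modules supported on $S$. By invariance,
the latter have the form $T_k[d]$, where $T_k$ is a variation of Hodge
structure of weight $k-d$ on $S$. Let $P$ be the sum of the Hodge polynomials
of the fibres of the $T_k$ at $s$. Then
\[ E(K_s)=E\big((IC^H_V)_s\big)+(-1)^dP. \]
The stalks of $IC_V^H$ along $S$ are all isomorphic, so the support condition
gives $\h^l(IC_V^H)_s=0$ for $l\geq-d$. By purity, $\h^l(IC^H_V)_s$ has
weights at most $r+l$. Hence $E((IC^H_V)_s)$ has only terms of degree less
than $r-d=2a-1$, and the part of $P$ of degree at least $2a-1$ is $q^a$.

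Self-duality gives $T_{2r-k}\cong T_k^\vee(d-r)$, so that
$P(x,y)=q^{2a-1}P(x^{-1},y^{-1})$. Thus $P=q^{a-1}+q^a$. No cancellation can
occur in $P$, so the only non-zero $T_k$ have fibres $\Q(1-a)$ and $\Q(-a)$.
They are constant, since $S$ is simply connected.
\end{proof}

\subsection{The Hilbert scheme and the Pfaffian}

We now need some information about singularities, for the first time. By
Katz~\cite{Katz}, the scheme $V=(\C^3)^{[4]}$ is irreducible of dimension
$12$, and smooth outside the locus $S\cong\C^3$ of squares of maximal ideals.

\begin{cor}\label{cor_weight}
{\rm (\cite[Cor.~3.3.2]{DS})} The non-zero graded pieces of $\Phi_4$ are
\[ \gr^W_{11}\Phi_4=\Q^H_S[3](-4),\qquad\gr^W_{12}\Phi_4=IC^H_V,\qquad
\gr^W_{13}\Phi_4=\Q_S^H[3](-5). \]
\end{cor}

\begin{proof}
We check the hypotheses of Lemma~\ref{lem_weight} with $d=3$ and $a=5$. Adding
scalars to $X,Y,Z$ preserves $f_4$, so $\Phi_4$ is invariant under
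translations.

Along $N=V\setminus S$ the critical scheme is smooth of codimension $24$. By
the Morse lemma with parameters, $f_4$ is there locally a sum of $24$ squares,
with vanishing cohomology $\Q(-12)$ and trivial monodromy. Moreover $N$ is
simply connected. Indeed, the dense open set of reduced subschemes has
fundamental group $\mathfrak S_4$, which surjects onto $\pi_1(N)$, and a
transposition bounds the disc of ideals
$\big((z_1^2-t)(z_1^2-4),z_2,z_3\big)$, $|t|\le1$. Hence
$\Phi_4|_N\cong\Q^H_N[12]$.

The non-unipotent summand of $\Phi_4$ is thus supported on $S$, where by
invariance it is a shifted constant sheaf. It is also a summand of the nearby
cycles, so its hypercohomology vanishes by Lemma~\ref{lem_nearby}. It is
therefore zero, and \eqref{eq_psidual} gives $D\Phi_4\cong\Phi_4(12)$.

To find the stalk, we run the count of \cite[\S3.4]{DS} backwards. Let
$\Omega\subset V$ be the open set of subschemes not contained in a plane. Its
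complement lies in $N$. Sorting subschemes by the line or plane which they
span gives
\[ [V\setminus\Omega]=(1+q+q^2)\Big(q^2\cdot q^4
+q\big([H_4]-(q^2+q)q^4\big)\Big). \]
Subtracting this from Theorem~\ref{thm_main} leaves
$E_c(\Omega,\Phi_4)=q^{12}+q^{10}-q^7$. By \eqref{eq_dual}, we get
$E(\Omega,\Phi_4)=1+q^2-q^5$.

Finally, $\Omega$ is the critical locus of $f_4$ on the open subset of $M_4$
where $v,Xv,Yv,Zv$ form a basis. This subset is a $\C^{36}$, whose coordinates
are the last three columns of $X,Y,Z$ in that basis, and whose origin $s$ lies
in $S$. Rescaling $X,Y,Z$ simultaneously gives these coordinates weights $1$
and $2$, and gives $f_4$ weight $3$. Applying \eqref{eq_conic} to this action,
we obtain $E((\Phi_4)_s)=1+q^2-q^5$, as required.
\end{proof}

\begin{ex}
The same method gives \cite[Thms.~2.5.1 and~2.5.2]{DS}. On the space $\C^{15}$
of skew-symmetric $6\times6$ matrices, the Pfaffian has weight one for the
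action rescaling the first row and column. Its partial derivatives are the
Pl\"ucker quadrics, so its critical scheme is the cone $C$ over $\Gr(2,6)$, of
dimension $9$. The fixed part of $C$ is the cone over $\Gr(2,5)$, and
Proposition~\ref{prop_fixed} gives
\[ E_c\big(C,\varphi_{\Pf}(\Q^H[15])\big)
=-q^5\big(1+(q-1)[\Gr(2,5)]\big)=q^7-q^{10}-q^{12}. \]

Put $K=\varphi_{\Pf}(\Q^H[15])(3)$. The variety $C\setminus\{0\}$ is smooth of
codimension $6$, and it is simply connected, being an orbit of $\SL_6(\C)$
with connected stabilizer. As in the proof of Corollary~\ref{cor_weight}, it
follows that $K$ restricts to $\Q^H[9]$ there, and that $DK\cong K(9)$. Then
\eqref{eq_dual} and \eqref{eq_conic}, the latter for scalar multiplication,
give $E(K_0)=E(C,K)=q^5-q^2-1$. By Lemma~\ref{lem_weight} with $d=0$ and
$a=5$, the graded pieces of $\varphi_{\Pf}(\Q^H[15])$ are $\Q_0^H(-7)$,
$IC_C^H(-3)$ and $\Q_0^H(-8)$, in weights $14$, $15$ and $16$.
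\end{ex}

\end{document}
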